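# Sharp Helson–Szegő estimates for the Hilbert transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carro, Naibo and Soria-Carro used Rellich identities to bound the Hilbert transform on $L^2(w)$ by a multiple of the Helson–Szegő constant $[w]_{HS}$. They asked whether $[w]_{HS}\lesssim[w]_{A_2}$. We extend their estimate to every $1<p<\infty$ and find the exact constant as a function of both Helson–Szegő parameters. We answer their question in the negative: the optimal bound is $[w]_{HS}\lesssim[w]_{A_2}^2$. More precisely, we determine all possible triples $(\|H\|_{L^2(w)},[w]_{A_2},[w]_{HS})$ up to absolute constants. We also extend the estimate to Calderón–Zygmund operators and maximal operators, for which the optimal power of $[w]_{HS}$ is $3/2$.

## 1. Introduction

Let
$$Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(t)}{x-t}\,dt,\qquad Kv(x)=\frac1\pi\,\mathrm{p.v.}\!\int v(t)\Big(\frac1{x-t}+\frac{\mathbf 1_{|t|>1}}t\Big)dt .$$
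Call a pair $(u,v)$ of real bounded functions *admissible* for a weight $w$ on $\mathbb R$ if $w=e^{u+Kv}$ and $\|v\|_\infty<\pi/2$. Write $N(w)=\|H\|_{L^2(w)\to L^2(w)}$. By [HS, HMW], the conditions $N(w)<\infty$, $w\in A_2$, and the existence of an admissible pair are equivalent. Following [CNS], put
$$[w]_{HS}=\inf\big\{e^{\frac12\operatorname{osc}u}\sec\|v\|_\infty:\ (u,v)\text{ admissible}\big\},$$
where $\operatorname{osc}u=\operatorname{ess\,sup}u-\operatorname{ess\,inf}u$. The constants implicit in $\lesssim$ and $\approx$ are absolute, and $\langle\cdot\rangle_I$ is the average over $I$.

### Previous results

Let $\Phi$ map the upper half-plane $\mathbb C_+$ conformally onto a graph Lipschitz domain, with $\Phi(\infty)=\infty$. The Rellich identities of Carro, Naibo and Soria-Carro [CNS, Theorem 1.2] are the real and imaginary parts of
$$\int_{\mathbb R}(f+iHf)^2\,\frac{dx}{\Phi'}=0,\qquad f\in L^2(|\Phi'|^{-1})\text{ real}. \tag{1.1}$$
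From these they deduced [CNS, Theorem 1.1]
$$N(w)\lesssim[w]_{HS}. \tag{1.2}$$
They noted that $[w]_{A_2}\le[w]_{HS}^2$ and asked whether $[w]_{HS}\lesssim[w]_{A_2}$. This would give a new proof of Petermichl's theorem [Pe], which is the first inequality in
$$N(w)\lesssim[w]_{A_2}\lesssim N(w)^2. \tag{1.3}$$
The second inequality is the classical necessity of the $A_2$ condition [HMW].

Alemany and Nitzan [AN] sharpened (1.2). They showed that the norm of the Riesz projection, which equals $\frac12(N(w)+N(w)^{-1})$, is at most $[w]_{HS}$. They also record that the precise relation between $[w]_{HS}$ and $[w]_{A_2}$ is unknown. In $L^2$, Cotlar and Sadosky [CS] had described the weights with $N(w)\le N$ by a pointwise condition. Recently Grigoriadis, Paparizos and Psaromiligkos [GPP] proved directly that the $A_2$ and Helson–Szegő conditions are equivalent.

For $p\ne2$, the exact norm of $H$ is known for $w=1$ (Pichorides [Pi]) and for power weights (Verbitsky and Krupnik; see [Kr]).

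### New results

For $B\ge1$ and $\theta\ge0$, define
$$C_p(B,\theta)=\sup\big\{\|H\|_{L^p(w)\to L^p(w)}:\ w=e^{u+Kv},\ \operatorname{osc}u\le\log B,\ \|v\|_\infty\le\theta\big\}.$$

**Theorem 1.** *Let $1<p<\infty$, $p^*=\max(p,p')$ and $0\le\theta<\frac\pi2\min(1,p-1)$.*

*(a) We have $C_p(1,\theta)=\cot\big(\frac\pi{2p^*}-\frac\theta p\big)$. Consequently, if $w=e^{u+Kv}$ and $\|v\|_\infty\le\theta$, then*
$$\|Hf\|_{L^p(w)}\le e^{\frac1p\operatorname{osc}u}\cot\Big(\frac\pi{2p^*}-\frac\theta p\Big)\|f\|_{L^p(w)} .$$

*(b) Let $p\le2$, $(p,\theta)\ne(2,0)$ and $B>1$. Put*
$$\kappa(t)=\frac{\sin((p-1)t-\theta)}{\sin^{p-1}t},\qquad g(t)=\tan^{p-1}t\,\cot((p-1)t-\theta).$$
*There is a unique pair $\frac\theta{p-1}<t_1<t_2<\frac\pi2$ with $g(t_1)=g(t_2)$ and $\kappa(t_2)=B\kappa(t_1)$, and*
$$C_p(B,\theta)=g(t_1)^{1/p}.$$
*This value is attained by the weight $|x|^{2\theta/\pi}(\mathbf 1_{|x|<1}+B\,\mathbf 1_{|x|>1})$ and an explicit function $f$.*

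*(c) In the remaining cases, $C_2(B,0)=\sqrt B$, and $C_p(B,\theta)=C_{p'}\big(B^{p'-1},(p'-1)\theta\big)$ for $p>2$.*

The range of $\theta$ is optimal, because the constant in (a) blows up at its endpoint. For $p=2$ the theorem gives
$$C_2(B,\theta)+C_2(B,\theta)^{-1}=(B^{1/2}+B^{-1/2})\sec\theta. \tag{1.4}$$
This contains (1.2) and the bound of [AN]. The upper bound in (1.4) also follows from [CS], so the main novelty of Theorem 1 is the case $p\neq2$. For such $p$, the weights covered form a proper subclass of $A_p$.

**Theorem 2.** *(a) Every $w\in A_2$ satisfies*
$$\tfrac12\big(N(w)+N(w)^{-1}\big)\le[w]_{HS}\le\tfrac12\big(N(w)^2+1\big).$$
*For every $N\ge1$, each inequality is an equality for some weight with $N(w)=N$.*

*(b) For every $N\ge1$ and all $X,Y\in[N,N^2]$, there is a weight $w$ with*
$$N(w)\approx N,\qquad[w]_{A_2}\approx X,\qquad[w]_{HS}\approx Y .$$

The first inequality in (a) is that of [AN], and the second is implicit in [HS, CS]. The sharpness of the second inequality and part (b) are new. By (a) and (1.3), part (b) describes all possible triples up to absolute constants. Taking $(X,Y)=(N^2,N)$ and $(X,Y)=(N,N^2)$ gives the following.

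**Corollary.** *We have $[w]_{A_2}^{1/2}\le[w]_{HS}\lesssim[w]_{A_2}^2$, and both orders of growth are attained. In particular, the inequality $[w]_{HS}\lesssim[w]_{A_2}$ is false.*

Let $M$ be the Hardy–Littlewood maximal operator and $H^*$ the maximal Hilbert transform.

**Theorem 3.** *Let $T$ be $M$, an $L^2$-bounded Calderón–Zygmund operator on $\mathbb R$, or the maximal truncation of such an operator. Then*
$$\|T\|_{L^2(w)\to L^2(w)}\le C_T[w]_{HS}^{3/2}.$$
*For each integer $n\ge1$ there is a weight with $[w]_{HS}\approx n$ for which $M$, $H^*$, and a convolution operator $T_n$ all have norm $\gtrsim n^{3/2}$ on $L^2(w)$. The operators $T_n$ have smooth odd kernels and uniformly bounded Calderón–Zygmund constants.*

Thus (1.2) fails even for $H^*$. The upper bound in Theorem 3 is a short deduction from [HP, HL]; the main point is its sharpness.

## 2. Preliminaries and an $L^p$ Rellich inequality

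We use standard facts about the Hardy spaces $\mathcal H^p$ of $\mathbb C_+$; see [Ga]. In particular, a function of the Smirnov class with boundary values in $L^p$ lies in $\mathcal H^p$, and functions in $\mathcal H^1$ have integral zero.

The norm of $H$ on $L^p(w)$ is the same for real and complex functions. To see this, apply the real inequality to $\operatorname{Re}(e^{i\alpha}f)$ and average its $p$-th power in $\alpha$.

Let $P_y(x)=\frac1\pi\frac y{x^2+y^2}$ and $Q_y(x)=\frac1\pi\frac x{x^2+y^2}$, and let $P[\cdot]$ denote Poisson extension. For real $v\in L^\infty$, the function $V=P[v]+iP[Kv]$ is analytic. The function $G_v=e^{-iV}$ is outer, with boundary values $e^{Kv-iv}$. We need three facts.

**(F1)** If $G$ is analytic and zero-free in $\mathbb C_+$ and $|\arg G|\le\theta<\pi/2$, then $G=cG_v$ with $c>0$ and $\|v\|_\infty\le\theta$. Indeed, $-\arg G$ is a bounded harmonic function.

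**(F2)** If $\|v\|_\infty\le\theta<\pi/2$, then $P[e^{Kv}]\le\sec\theta\,|G_v|=\sec\theta\,e^{P[Kv]}$ in $\mathbb C_+$. Indeed, the positive harmonic function $\operatorname{Re}G_v$ dominates the Poisson integral of its boundary values $e^{Kv}\cos v$.

**(F3)** If $\phi$ is real and $|\phi|+|H\phi|\le C(1+x^2)^{-1}$, then $\int\phi\,Kv=-\int v\,H\phi$. Indeed, $(\phi+iH\phi)V\in\mathcal H^1$, and we take the imaginary part of its integral.

We also use the formulas $K(\operatorname{sgn})=\frac2\pi\log|x|$ and $K\mathbf 1_{(a,\infty)}=\frac1\pi\log|x-a|+\text{const}$.

The following extension of (1.1) is a weighted form of the classical subharmonic method used in [Pi].

**Proposition 4.** *Let $1<p<\infty$, and let $R$ be outer with $|R|^p\in A_p$. Let $\psi$ be continuous and subharmonic on $\mathbb C$, with $|\psi(\zeta)|\le C|\zeta|^p$. Then every real $f\in L^p(|R|^p)$ satisfies*
$$\int_{\mathbb R}\psi\big((f+iHf)R\big)\,dx\ge0 .$$

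*Proof.* The operator $H$ is bounded on $L^p(|R|^p)$ by [HMW]. For $f\in C_c^\infty$, the function $Z=(f+iHf)R$ is therefore in the Smirnov class and in $L^p$, so $Z\in\mathcal H^p$. By density, this holds for all $f$.

The functional $Z\mapsto\int\psi(Z)$ is continuous on $L^p$. It thus suffices to prove that it is nonnegative on rational $Z\in\mathcal H^p$. For such $Z$, the function $\psi\circ Z$ is bounded, subharmonic and continuous up to the boundary. Hence
$$\pi y\,\psi(Z(iy))\le\int\psi(Z(x))\frac{y^2}{x^2+y^2}\,dx .$$
The left side is $O(y^{1-p})$. Let $y\to\infty$. ∎

Taking $p=2$ and $\psi=\pm\operatorname{Re}\zeta^2,\ \pm\operatorname{Im}\zeta^2$ gives
$$\int(f+iHf)^2R^2\,dx=0. \tag{2.1}$$
The choice $R^2=1/\Phi'$ recovers (1.1).

## 3. Proof of Theorem 1

By duality, $H$ has the same norm on $L^p(w)$ and on $L^{p'}(w^{1-p'})$. This proves the second formula in (c). Since $(p'-1)\theta/p'=\theta/p$, it also reduces (a) to the case $p\le2$. So assume $1<p\le2$ and $0\le\theta<\frac\pi2(p-1)$, and put
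$$\Theta=\Big(\frac\theta{p-1},\frac\pi2\Big),\qquad t_0=\frac\pi{2p}+\frac\theta p\in\Theta .$$
The constant claimed in (a) is $\tan t_0$.

### A trigonometric inequality

Let $h(t)=\cos(pt-\theta)/\cos^pt$. Direct computation gives, on $(0,\pi/2)$,
$$h'(t)=-\kappa(t)\,(\tan^pt)',\qquad\kappa'(t)=(p-1)\frac{\sin((2-p)t+\theta)}{\sin^pt}\ge0. \tag{3.1}$$
On $\Theta$ we have $\kappa>0$ and
$$g=\tan^p+\frac h\kappa,\qquad g'=-\frac{h\kappa'}{\kappa^2}. \tag{3.2}$$

**Lemma 5.** *For $\tau\in\Theta$ and $0\le t\le\pi/2$,*
$$\kappa(\tau)\big(\sin^pt-g(\tau)\cos^pt\big)\le-\cos\big((pt-\theta)_+\big),$$
*with equality at $t=\tau$.*

*Proof.* By (3.1), the function $m(t)=\kappa(\tau)\tan^pt+h(t)$ has derivative $(\kappa(\tau)-\kappa(t))(\tan^pt)'$. Hence $m(t)\le m(\tau)=\kappa(\tau)g(\tau)$.

Multiplying by $\cos^pt$ proves the lemma for $\theta/p\le t<\pi/2$, a range which contains $\tau$. The case $t=\pi/2$ follows by continuity. For $t\le\theta/p$, use instead $\kappa(\tau)\tan^pt+\cos^{-p}t\le m(\theta/p)\le m(\tau)$. ∎

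Suppose $(p,\theta)\ne(2,0)$. Then $\kappa'>0$, $\kappa$ tends to $0$ at the left end of $\Theta$, and $g$ tends to $\infty$ at both ends. By (3.2), $g$ decreases strictly to $g(t_0)=\tan^pt_0$ and then increases strictly.

Thus each level $\lambda>\tan^pt_0$ is taken at exactly two points $t_1<t_0<t_2$. As $\lambda$ increases, the ratio $\kappa(t_2)/\kappa(t_1)$ increases continuously and strictly from $1$ to $\infty$. This proves existence and uniqueness in (b).

For $B=1$ set $t_1=t_2=t_0$. In both cases put $\lambda=g(t_1)=g(t_2)$.

### The upper bound

Let $\alpha(\zeta)\in[0,\pi/2]$ be the angle between $\zeta$ and the real axis. Pichorides' function $\psi(\zeta)=|\zeta|^p\cos(p\,\alpha(\zeta))$ is subharmonic. Indeed, it equals $\operatorname{Re}(\pm\zeta)^p$ where $\pm\operatorname{Re}\zeta>0$. Near a nonzero imaginary point it is the maximum of these two harmonic functions. Its means over circles centred at $0$ are nonnegative.

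Let $w=e^{u+Kv}$ with $\|v\|_\infty\le\theta$ and $\operatorname{osc}u\le\log B$. After multiplying $w$ by a constant, we may assume $1\le e^u\le B$. Let $R=G_{v/p}$. Applying (F2) to $v$ and to $-v/(p-1)$ shows that $|R|^p=e^{Kv}\in A_p$.

For real $f\in L^p(w)$, put $F=f+iHf$ and $t=\alpha(F)$, so that $|f|=|F|\cos t$ and $|Hf|=|F|\sin t$. Since $|\arg R|\le\theta/p$, we have $\alpha(FR)\ge(t-\theta/p)_+$. The function $\cos(p\,\cdot)$ decreases on $[0,\pi/2]$, so
$$\psi(FR)\le|F|^pe^{Kv}\cos\big((pt-\theta)_+\big).$$

By Lemma 5, the inequality
$$c\,(\sin^pt-\lambda\cos^pt)\le-\cos\big((pt-\theta)_+\big)$$
holds for $c=\kappa(t_1)$ and for $c=\kappa(t_2)=B\kappa(t_1)$. It therefore holds for the intermediate value $c=\kappa(t_1)e^{u(x)}$. Consequently
$$\kappa(t_1)\big(|Hf|^p-\lambda|f|^p\big)w\le-\psi(FR).$$
Integrating and applying Proposition 4 gives $C_p(B,\theta)^p\le\lambda$.

### Extremals

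Let $B>1$, and let $w$ be the weight in (b). It belongs to the class defining $C_p(B,\theta)$, with $v=\theta\operatorname{sgn}$. Using principal branches, define the outer functions
$$F(z)=(-iz)^{-2t_1/\pi}(1-z^2)^{-(t_2-t_1)/\pi},\qquad G(z)=(-iz)^{2\theta/\pi}.$$
On $\mathbb R$ we have $G=|x|^{2\theta/\pi}e^{-i\theta\operatorname{sgn}x}$. The argument of $F$ is $t_1\operatorname{sgn}x$ for $|x|<1$ and $t_2\operatorname{sgn}x$ for $|x|>1$.

We have $t_1<t_0<t_2$, $t_2-t_1<\pi/2$ and $\pi/4\le t_0<\pi/2$. Checking the exponents at $0$, $\pm1$ and $\infty$ shows that $F\in\mathcal H^q$ for $q=\pi/(2t_0)>1$, and that $F^pG\in\mathcal H^1$. Thus $f=\operatorname{Re}F$ is a nonzero element of $L^p(w)$, and $Hf=\operatorname{Im}F$.

The equality case of Lemma 5, at $\tau=t_1$ and at $\tau=t_2$, gives
$$\kappa(t_1)\big(|Hf|^p-\lambda|f|^p\big)w=-\operatorname{Re}(F^pG)\quad\text{a.e.}$$
The right side has integral zero. This proves (b).

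Since $|x|^{2\theta/\pi}\le w\le B|x|^{2\theta/\pi}$, the norm of $H$ on $L^p(|x|^{2\theta/\pi})$ is at least $(\lambda/B)^{1/p}\ge B^{-1/p}\tan t_0$. Letting $B\downarrow1$ gives $C_p(1,\theta)=\tan t_0$, attained by this power weight. A factor $e^u$ changes the norm by at most a factor $e^{(\operatorname{osc}u)/p}$. This proves (a) when $(p,\theta)\ne(2,0)$.

### The case $p=2$

If $\theta=0$, then $C_2(1,0)=1$ and $C_2(B,0)\le\sqrt B$, because $H$ is an isometry of $L^2$. For the reverse inequality, use the same $F$ and $w$ with any $0<t_1<\pi/4$ and $t_2=\pi/2-t_1$. The identity $\int\operatorname{Re}F^2=0$ gives $\int_{|x|<1}|F|^2=\int_{|x|>1}|F|^2$. Hence
$$\frac{\|Hf\|_{L^2(w)}^2}{\|f\|_{L^2(w)}^2}=\frac{\sin^2t_1+B\cos^2t_1}{\cos^2t_1+B\sin^2t_1}\longrightarrow B\qquad(t_1\to0).$$
This completes the proof of Theorem 1. ∎

If $p=2$ and $\theta>0$, then $g=\frac{1-\kappa\cos\theta}{\kappa(\cos\theta-\kappa)}$. So $\kappa(t_1)$ and $B\kappa(t_1)$ are the roots of $\lambda s^2-(\lambda+1)s\cos\theta+1=0$. Dividing their sum by the square root of their product gives (1.4).

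## 4. Proof of Theorem 2

### Two lemmas

The first lemma is the argument of [HS, CS] with the constants retained. Note that $N(w)\ge1$, since $H^2=-I$.

**Lemma 6.** *If $w\in A_2$ and $N=N(w)$, there is an admissible pair with $e^{\operatorname{osc}u}\le N^2$ and $\sec\|v\|_\infty\le\frac12(N+N^{-1})$.*

*Proof.* Let $r=(N^2-1)/(N^2+1)$. Recall that $w^{\pm1}/(1+x^2)\in L^1$, and let $W$ be outer with $|W|^2=w$.

Take rational $a,b\in\mathcal H^2$ of norm one in $L^2(w)$. Multiply $a$ by a unimodular constant so that $\int abw=-\rho\le0$. Since $H(a+\bar b)=-i(a-\bar b)$, we get $2+2\rho\le N^2(2-2\rho)$, that is, $\rho\le r$. Thus all rational $a,b\in\mathcal H^2$ satisfy
$$\Big|\int(aW)(bW)\,\overline W/W\Big|\le r\,\|aW\|_2\|bW\|_2 .$$

The functions $aW$ are dense in $\mathcal H^2$ by Beurling's theorem. Nehari's theorem then provides $\gamma\in\mathcal H^\infty$ with $|\overline W/W-\gamma|\le r$. So $G=\gamma W^2$ satisfies $|w-G|\le rw$ on $\mathbb R$.

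Since $G/(z+i)^2\in\mathcal H^1$, the function $G$ is the Poisson integral of its boundary values. Hence $\operatorname{Re}G>0$ and $|\arg G|\le\arcsin r$ in $\mathbb C_+$. By (F1), $G=cG_v$ with
$$\sec\|v\|_\infty\le(1-r^2)^{-1/2}=\tfrac12(N+N^{-1}).$$
Finally, $u=\log w-Kv=\log(cw/|G|)$ satisfies $e^{\operatorname{osc}u}\le\frac{1+r}{1-r}=N^2$. ∎

**Lemma 7.** *Let $v\in L^\infty$ be real, and suppose $Kv-\beta\log|x|$ is bounded near $0$. Then*
$$\int_{y<|t|<1}\frac{v(t)}t\,dt=\pi\beta\log\frac1y+O(1)\qquad(y\to0),$$
*where $O(1)$ may depend on $v$. In particular, $\|v\|_\infty\ge\pi|\beta|/2$.*

*Proof.* Apply (F3) to $\phi=P_y-P_1$. Since $\int P_y\log|x|=\log y$ and $Kv/(1+x^2)\in L^1$, we have $\int\phi\,Kv=\beta\log y+O(1)$. On the other hand, $H\phi=Q_y-Q_1$ differs from $(\pi t)^{-1}\mathbf 1_{y<|t|<1}$ by a function whose $L^1$ norm is bounded uniformly in $y<1$. ∎

### Proof of (a)

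The first inequality follows from (1.4). For $w=|x|^{2\theta/\pi}$, Section 3 gives $N(w)=\sec\theta+\tan\theta$, while $[w]_{HS}\le\sec\theta$. So equality holds for these weights.

The second inequality follows from Lemma 6. To show that it is attained, write $N=\sec\theta+\tan\theta$ and set
$$v_0=\theta\operatorname{sgn}(x)\mathbf 1_{|x|<1},\qquad u_0=(\log N)\operatorname{sgn}(x)\mathbf 1_{|x|>1},\qquad w=e^{u_0+Kv_0}.$$
The function $Kv_0=\frac\theta\pi\log\frac{x^2}{|1-x^2|}$ is even.

Let $G=\cos\theta\,G_{v_0}$. Then $G/w=e^{\mp i\theta}\cos\theta$ for $|x|<1$, and $G/w=1\mp\sin\theta$ for $|x|>1$. Hence $|w-G|=w\sin\theta$. By (2.1), for real $f\in L^2(w)$,
$$\int\big((Hf)^2-f^2\big)w=-\operatorname{Re}\int(f+iHf)^2(w-G)\le\sin\theta\int\big(f^2+(Hf)^2\big)w .$$
Therefore $N(w)^2\le\frac{1+\sin\theta}{1-\sin\theta}=N^2$.

Now let $(u,v)$ be any admissible pair for $w$. Lemma 7 gives $\|v\|_\infty\ge\theta$. For $y>1$, the function $\phi=Q_1-Q_y$ is odd and has the sign of $x$. It satisfies
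$$\|\phi\|_1=\tfrac2\pi\log y,\qquad\int_{-1}^1|\phi|\le1,\qquad\|H\phi\|_1=\|P_y-P_1\|_1\le2 .$$
By (F3),
$$(\|\phi\|_1-1)\log N\le\int\phi\log w=\int\phi u-\int vH\phi\le\tfrac12\|\phi\|_1\operatorname{osc}u+\pi .$$
Letting $y\to\infty$ gives $\operatorname{osc}u\ge2\log N$. Hence $[w]_{HS}\ge N\sec\theta=\frac12(N^2+1)$. The second inequality of (a), together with $N(w)\le N$, now forces $N(w)=N$ and $[w]_{HS}=\frac12(N^2+1)$. ∎

### Proof of (b)

Put $\varepsilon=1/N$, $\eta=N/X$ and $L=Y/N$. Then $\varepsilon\le\eta\le1$ and $1\le L\le1/\varepsilon$. For $k\ge1$ let
$$D_k=4^{-k}[1,4],\qquad E_k^+=4^{-k}[2,2+\tfrac\varepsilon2],\qquad E_k^-=4^{-k}[3,3+\tfrac\varepsilon2].$$
Let $b=\pm\log L$ on $E_k^\pm$ and $b=0$ elsewhere. Define
$$w_0(x)=|x|^{1-\varepsilon}|x-10|^{\eta-1},\qquad w=w_0e^b .$$

The intervals $E_k^\pm$ are too thin to change the order of the $A_2$ constant. However, the factor $|x|^{1-\varepsilon}$ forces every admissible $v$ to be within $O(\varepsilon)$ of $\frac\pi2\operatorname{sgn}$ on average. So $Kv$ cannot reproduce $b$, and $u$ must do so.

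**Step 1: $[w]_{A_2}\approx X=1/(\varepsilon\eta)$.**

For $0<\delta\le1$ and every interval $I$, we have $\langle|x|^{\delta-1}\rangle_I\lesssim\delta^{-1}\inf_I|x|^{\delta-1}$. Writing $w_0=|x-10|^{\eta-1}/|x|^{\varepsilon-1}$, we obtain $[w_0]_{A_2}\lesssim X$.

On each $D_k$ the weight $w_0$ is comparable to a constant. Since $L\varepsilon\le1$,
$$\int_{D_k}w^{\pm1}\lesssim\int_{D_k}w_0^{\pm1}. \tag{4.1}$$

Let $I$ be an interval. If it meets none of the $E_k^\pm$, then $w=w_0$ on $I$. Otherwise, let $k$ be the least index for which $I$ meets $E_k^+\cup E_k^-$.

- If $|I|<4^{-k}/2$, then $I\subset D_k$ and $I$ meets only one of $E_k^\pm$. So $\langle w\rangle_I\langle w^{-1}\rangle_I\le\sup_Iw/\inf_Iw\lesssim L\le X$.
- If $|I|\ge4^{-k}/2$, the interval $I'=I\cup[0,4^{1-k}]$ has length at most $9|I|$. By (4.1), $\int_Iw^{\pm1}\lesssim\int_{I'}w_0^{\pm1}$. So $\langle w\rangle_I\langle w^{-1}\rangle_I\lesssim[w_0]_{A_2}$.

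Thus $[w]_{A_2}\lesssim X$. The interval $[-1,11]$ gives the reverse bound, because $\int_9^{11}w\gtrsim1/\eta$ and $\int_{-1}^0w^{-1}\gtrsim1/\varepsilon$.

**Step 2: $[w]_{HS}\approx Y=L/\varepsilon$.**

The function
$$v_0=\tfrac\pi2(1-\varepsilon)\operatorname{sgn}-\pi(1-\eta)\mathbf 1_{(10,\infty)}$$
satisfies $Kv_0=\log w_0+\text{const}$. Since $\eta\ge\varepsilon$, it has norm $\frac\pi2(1-\varepsilon)$. Using $\sin(\pi\varepsilon/2)\ge\varepsilon$, we get $[w_0]_{HS}\le1/\varepsilon$ and $[w]_{HS}\le L/\varepsilon$.

Conversely, let $(u,v)$ be any admissible pair for $w$. Lemma 7 applies with $\beta=1-\varepsilon$, so
$$\sec\|v\|_\infty\ge\frac2{\pi\varepsilon}. \tag{4.2}$$
Because $\|v\|_\infty<\pi/2$, the function $d=\frac\pi2\operatorname{sgn}-v$ has the sign of $x$, and $|d|\le\pi$. Lemma 7 therefore also gives
$$\int_{4^{-n}<|t|<1}\frac{|d(t)|}{|t|}\,dt=\pi\varepsilon n\log4+O(1), \tag{4.3}$$
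with $O(1)$ independent of $n$. Moreover,
$$b=u-Kd+\ell,\qquad\ell(x)=\varepsilon\log|x|+(1-\eta)\log|x-10|, \tag{4.4}$$
and $\ell$ oscillates by at most $2$ on each $D_k$.

Fix a smooth $\chi\ge0$ supported in $[0,\frac12]$ with integral one. Put
$$\phi(x)=\frac1\varepsilon\Big[\chi\Big(\frac{x-2}\varepsilon\Big)-\chi\Big(\frac{x-3}\varepsilon\Big)\Big],\qquad\phi_k(x)=4^k\phi(4^kx).$$
We have $\|H\phi\|_\infty\lesssim1/\varepsilon$. Since $\int\phi=0$ and $\|\phi\|_1=2$, also $|H\phi(t)|\lesssim t^{-2}$ for $|t|\ge8$. Hence
$$\sum_{k=1}^n|H\phi_k(t)|\lesssim\frac1\varepsilon\sum_{k=1}^n\frac{4^k}{1+16^kt^2}\lesssim\frac1\varepsilon\min\big(4^n,|t|^{-1},t^{-2}\big). \tag{4.5}$$

Each $\phi_k$ is the difference of two probability densities, supported on $E_k^+$ and $E_k^-$ respectively. Integrating (4.4) against $\phi_k$ and using (F3) gives
$$2\log L\le\operatorname{osc}u+2+\int|d|\,|H\phi_k| .$$
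Average over $1\le k\le n$ and use (4.3) and (4.5). With an absolute constant $C$,
$$2\log L\le\operatorname{osc}u+2+\frac C{\varepsilon n}\big(\pi\varepsilon n\log4+O(1)\big).$$
Letting $n\to\infty$ gives $e^{\frac12\operatorname{osc}u}\gtrsim L$, with an absolute constant. Together with (4.2), this proves $[w]_{HS}\gtrsim L/\varepsilon$.

**Step 3: $N(w)\approx N=1/\varepsilon$.**

Applying (4.2) to the pair from Lemma 6 gives $N(w)\gtrsim1/\varepsilon$.

For the upper bound, part (a) gives $N(w_0)\le2[w_0]_{HS}\le2/\varepsilon$. Let $w_1=|x|^{1-\varepsilon}e^b$. Step 1 with $\eta=1$ and (1.3) give $N(w_1)\lesssim1/\varepsilon$.

Split $\mathbb R$ into $U_1=\{|x|\le1\}$, $U_2=\{1<|x|\le2\}$ and $U_3=\{|x|>2\}$. We have $w\approx w_1$ on $U_1\cup U_2$ and $w=w_0$ on $U_2\cup U_3$. So $\mathbf 1_{U_i}H\mathbf 1_{U_j}$ has norm $\lesssim1/\varepsilon$ on $L^2(w)$ whenever $\{i,j\}\neq\{1,3\}$.

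By Cauchy–Schwarz, the squared norms of the two remaining blocks are
$$\lesssim\int_{U_1}w^{\mp1}\,dx\int_{U_3}\frac{w^{\pm1}}{x^2}\,dx .$$
Each of these four integrals is $\lesssim1/\varepsilon$. On $U_1$ this follows from (4.1). On $U_3$, the singularity at $10$ contributes $O(1/\eta)$, and $w\approx|x|^{\eta-\varepsilon}$ for $|x|\ge20$, where $0\le\eta-\varepsilon\le1-\varepsilon$. Thus $N(w)\lesssim1/\varepsilon$. ∎

## 5. Proof of Theorem 3

### The upper bound

Let $[w]_{A_\infty}=\sup_I\langle w\rangle_I\exp(-\langle\log w\rangle_I)$. We use the estimate
$$\|T\|_{L^2(w)\to L^2(w)}\le C_T[w]_{A_2}^{1/2}\big([w]_{A_\infty}+[w^{-1}]_{A_\infty}\big)^{1/2}. \tag{5.1}$$
It is due to Hytönen and Pérez [HP] for $M$ and for Calderón–Zygmund operators, and to Hytönen and Lacey [HL] for maximal truncations. These papers prove it with the Fujii–Wilson constant, which is $\lesssim[w]_{A_\infty}$ by [HP].

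Let $w=e^{Kv}$ with $\theta=\|v\|_\infty<\pi/2$. For an interval $I$ with centre $c$, put $z_I=c+i|I|$. Since $\|Kv\|_{BMO}\lesssim1$, we have $|P[Kv](z_I)-\langle Kv\rangle_I|\lesssim1$. By (F2),
$$\langle w^{\pm1}\rangle_I\lesssim P[w^{\pm1}](z_I)\lesssim\sec\theta\,\exp\big(\pm\langle\log w\rangle_I\big).$$
So $[w^{\pm1}]_{A_\infty}\lesssim\sec\theta$ and $[w]_{A_2}\lesssim\sec^2\theta$. By (5.1), the norm of $T$ is at most $C_T\sec^{3/2}\theta$.

A factor $e^u$ multiplies the norm by at most $e^{\frac12\operatorname{osc}u}\le(e^{\frac12\operatorname{osc}u})^{3/2}$. Taking the infimum over admissible pairs proves the upper bound.

### The lower bound

The construction is inspired by the two-weight Cantor examples of Lacey, Sawyer and Uriarte-Tuero [LSU] and of Reguera and Scurry [RS].

Let $\mu$ be the middle-thirds Cantor probability measure, and let $\varepsilon=1/n$. Define
$$\Gamma(z)=\int\frac{d\mu(t)}{t-z},\qquad\sigma=|\Gamma|^{1-\varepsilon},\qquad w=\sigma^{-1}.$$
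Since $\operatorname{Im}\Gamma>0$ in $\mathbb C_+$, the function $(-i\Gamma)^{1-\varepsilon}$ has argument at most $\frac\pi2(1-\varepsilon)$ in absolute value. By (F1), (F2) and $|\Gamma(i)|\le1$,
$$[w]_{HS}\le n,\qquad\int_0^1\sigma\lesssim P[\sigma](i)\le n. \tag{5.2}$$

**The weights on the gaps.** Let $I=a+3^{-k}[0,1]$ be one of the $2^k$ Cantor intervals of generation $k$, and let $J_I$ be its open middle third. For $s\in(\frac13,\frac23)$, self-similarity gives
$$\Gamma(a+3^{-k}s)=(3/2)^k\big(\Gamma(s)+e_I(s)\big),$$
where $e_I$ comes from the part of $\mu$ outside $I$. That part consists of one piece for each $1\le j\le k$, of mass $2^{-j}$ and at distance at least $3^{-j}$ from $I$. Hence
$$|e_I|\le\sum_{j=1}^k(2/3)^{k-j}\le3,\qquad0\le e_I'\le\sum_{j=1}^k(2/9)^{k-j}\le2 .$$

On $(\frac13,\frac23)$ the function $\Gamma$ is smooth, satisfies $\Gamma'\ge1$, and runs from $-\infty$ to $+\infty$. Fix $s_0<s_1$ in this interval with $\Gamma(s_0)=-4$ and $\Gamma(s_1)=4$. Then $\Gamma+e_I$ has a zero $s_I\in[s_0,s_1]$, and
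$$|\Gamma(s)+e_I(s)|\approx|s-s_I|\qquad\text{on }[s_0,s_1].$$
For $k\le2n$ we have $(3/2)^{k\varepsilon}\approx1$, so integration yields
$$\int_{J_I}\sigma\gtrsim2^{-k},\qquad\int_{J_I}w\gtrsim n\,(2/9)^k. \tag{5.3}$$

**The test function.** Let $f$ equal $\sigma$ on the union of the intervals of generation $n$, and $0$ elsewhere. By (5.2), $\|f\|_{L^2(w)}^2\lesssim n$.

If $I'$ has generation $k\le n$, summing (5.3) over its descendants of generations $n,\dots,2n$ gives
$$\int_{I'}f\gtrsim\sum_{j=n}^{2n}2^{j-k}2^{-j}\ge n\,2^{-k}. \tag{5.4}$$

Fix a smooth odd function $\varrho$, supported in $\{1\le|x|\le3\}$ and equal to $1$ on $[\frac43,\frac83]$. Put $\varrho_k(x)=3^k\varrho(3^kx)$.

Let $I$ have generation $1\le k\le n$, and let $I'$ be its sibling. After an affine change of variable, $I=[0,1]$ and $I'=[2,3]$, and no other interval of generation $k$ meets $(-3,6)$. Returning to the original variable, let $x\in J_I$. The annulus $\{y:1\le3^k|y-x|\le3\}$ contains $I'$ and meets no other interval of generation $k$. Moreover, $I'$ lies on one side of $x$, and $\frac43\le3^k|y-x|\le\frac83$ for $y\in I'$.

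The integral of the Hilbert kernel against $f$ over this annulus is a difference of two truncations. Hence, by (5.4),
$$\min\big(Mf(x),\,H^*f(x),\,|\varrho_k*f(x)|\big)\gtrsim3^k\int_{I'}f\gtrsim n\,(3/2)^k,\qquad x\in J_I .$$

The sets $J_I$ are disjoint. By (5.3), each of $\|Mf\|_{L^2(w)}^2$, $\|H^*f\|_{L^2(w)}^2$ and $\sum_{k=1}^n\|\varrho_k*f\|_{L^2(w)}^2$ is
$$\gtrsim\sum_{k=1}^n2^k\cdot n^2(9/4)^k\cdot n(2/9)^k=n^4\gtrsim n^3\|f\|_{L^2(w)}^2 .$$
This proves the lower bounds for $M$ and $H^*$.

Averaging over signs gives a choice $\omega_k=\pm1$ for which $T_nf=\sum_{k=1}^n\omega_k\,\varrho_k*f$ satisfies the same lower bound. The kernel of $T_n$ is $O(|x|^{-1})$ and its derivative is $O(x^{-2})$, uniformly in $n$. Its multiplier is uniformly bounded because $\varrho$ is smooth, compactly supported and has mean zero.

Finally, the upper bound for $M$ forces $[w]_{HS}\gtrsim n$. With (5.2), this gives $[w]_{HS}\approx n$. ∎
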